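\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the Stability/Fit Tradeoff for PPS Sampling:\\
A Proof by the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data changes, a weighted sample of it must either be revised or lose
accuracy. Cohen, Cormode, Duffield and Lund showed that for PPS (probability
proportional to size) sampling, the optimal tradeoff between revision and
accuracy is concave, monotone, and computable in $O(n\log n)$ time.

We give a simpler proof of their theorem. Up to an additive constant, the
variance of a distribution is an integral of its $L_1$ distances to ordinary
PPS distributions, each reduced by the difference in sample sizes. Since change
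is also measured in $L_1$, the optimization reduces to the triangle inequality
and its equality case. The argument yields one formula for the entire tradeoff.
\end{abstract}

\section{Introduction}

A sample that is kept over time has two costs: the error of the estimates it
gives, and the work of replacing its members. Suppose that a monitor follows a
weighted sample of network flows. As the traffic shifts, the old inclusion
probabilities give poorer estimates, but every flow that leaves the sample takes
its recorded history with it. The monitor needs to know how much accuracy a
given amount of replacement can buy.

Cohen, Cormode, Duffield and Lund~\cite{CCDL} formalized this question as
\emph{stable PPS sampling}. Their main result (Theorem~4.1 of the arXiv version,
to which all our comparisons refer) computes the optimal distributions and the
full tradeoff in $O(n\log n)$ time.

\medskip\noindent
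{\bf Contributions:}
We give a self-contained proof of the whole theorem. It covers zero weights and
initial probabilities equal to $0$ or $1$, and rests on two observations.
\begin{itemize}
\item
\emph{Fit is measured in the same metric as change.}
Up to a constant, the variance of a distribution $r$ is
$\int_0^\infty \tau g_r(\tau)\,d\tau$. Here $g_r(\tau)\ge0$ is the $L_1$ distance
from $r$ to the PPS distribution with threshold $\tau$, less the difference of
their sample sizes.
\item
\emph{One move is best for all thresholds.}
A change of $D$ lowers each $g(\tau)$ by at most $D$, and never below $0$.
Clipping the current distribution $p$ between two PPS distributions meets this
bound for every $\tau$ at once.
\end{itemize}
Thus the variance exceeds that of the best fit by exactly
$\int_0^\infty\tau\,(g_p(\tau)-D)^+\,d\tau$. Concavity is visible in this
formula, and the solutions for a fixed price of change come from its slope.

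\section{Relation to earlier proofs}

The proof in~\cite{CCDL} introduces two auxiliary convex programs, one for
raising probabilities and one for lowering them. It solves each through the
Kuhn--Tucker conditions, follows each solution as the budget grows, and then
combines the solutions and their multipliers. Our proof needs no auxiliary
programs, optimality conditions or combination step: it compares one explicit
vector with an arbitrary competitor. The two-threshold form of that vector, the
functions $\Delta^\pm$ below, and their tabulation by sorting are all due
to~\cite{CCDL}.

Both observations have precedents in information theory. Lemma~\ref{lem:int}
adapts the representation of an $f$-divergence as an integral of hinge
(``hockey-stick'') divergences~\cite{OV,SV}. Clipped ratios appear in Huber's
robust tests~\cite{Huber}, and a clipped vector is the flattest probability
vector in an $L_1$ ball~\cite{HY,HOS,HD}. In particular, Horodecki, Oppenheim and
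Sparaciari~\cite{HOS} observe that clipping shifts the middle of the Lorenz curve
by a constant, which is the counterpart of our equation~\eqref{eq:tight}.
Gour~\cite{Gour} uses relative majorization to show that clipping minimizes
every classical divergence over such a ball. This identifies our optimum when
the sample size is $1$, where the variance is a multiple of a $\chi^2$ divergence
plus a constant and the caps $r_i\le1$ are vacuous. We build the caps into the
hinge functions, and need no majorization theory. Discrete convex minimization
under an $L_1$ constraint is treated by Shioura~\cite{Shioura}. None of these
results is assumed below.

\section{Model}

We are given weights $w_1,\dots,w_n\ge0$, an expected sample size $0<k\le n$,
and a current distribution $p$ in
$\mathcal S=\{r\in[0,1]^n:\sum_i r_i=k\}$. We write $\|\cdot\|$ for the $L_1$
norm and $x^+=\max\{x,0\}$. Inequalities between vectors are entrywise.

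\medskip\noindent
{\bf Fitness and changeout:}
Moving to $r\in\mathcal S$ has \emph{changeout} $\|r-p\|$ and \emph{fitness}
$-V(r)$, where
\[
V(r)=\sum_i \frac{w_i^2}{r_i}\ .
\]
A term is $0$ if $w_i=0$, and is $\infty$ if $r_i=0<w_i$. The sum of the
Horvitz--Thompson variances is $V(r)-\sum_i w_i^2$.

\medskip\noindent
{\bf Stable solutions:}
For a budget $D\ge0$, a \emph{$\Delta$-stable} distribution minimizes $V(r)$ over
$r\in\mathcal S$ with $\|r-p\|\le D$. We denote the minimum by $F(D)$. For a
price $a\ge0$, an \emph{$\alpha$-stable} distribution minimizes
$V(r)+a\|r-p\|$ over $\mathcal S$.

\medskip\noindent
{\bf Concavity and monotonicity:}
The tradeoff is \emph{concave} if $-F$ is concave. It is \emph{monotone} if each
entry of the stable distribution is a monotone function of $D$, and likewise of
$a$. Where there are ties, this refers to the solutions we compute.

\medskip\noindent
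{\bf Computation:}
As in~\cite{CCDL}, arithmetic, comparisons, and solving a polynomial equation of
degree at most four take constant time.

\section{Stable PPS sample}

This section proves the following result.

\begin{theorem}[Cohen, Cormode, Duffield and Lund]\label{thm:main}
The tradeoff is concave and monotone. Time $O(n\log n)$ suffices to find a
$\Delta$-stable distribution for any budget, an $\alpha$-stable distribution for
any price, and a table of size $O(n)$ describing the tradeoff. In $O(\log n)$
time, the table converts a budget or a price to its fitness, and a finite fitness
on the tradeoff to a budget and a price that attain it.
\end{theorem}

We first rewrite $V$ in terms of distances. We then read off the two kinds of
stable distribution, and finally tabulate them.

\subsection*{Variance as an integral of distances}

The PPS probabilities with threshold $\tau\in(0,\infty]$ are
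$\pi_i(\tau)=\min\{1,w_i/\tau\}$. So that zero weights need no separate
argument, we continue this path to $\tau\in[-1,0]$, setting $\pi_i(\tau)=1$ if
$w_i>0$ and $\pi_i(\tau)=|\tau|p_i$ if $w_i=0$. Then $\pi$ is continuous and
nonincreasing on $[-1,\infty]$, with $\pi(-1)\ge p$ and $\pi(\infty)=0$.

Let $s(\tau)=\sum_i\pi_i(\tau)-k$, and define the \emph{gap} of
$r\in\mathcal S$ by
\[
g_r(\tau)=\|\pi(\tau)-r\|-|s(\tau)|\ .
\]
Since $s(\tau)=\sum_i(\pi_i(\tau)-r_i)$, the gap is nonnegative, and it vanishes
when $\pi(\tau)\ge r$ or $\pi(\tau)\le r$.

\begin{lemma}\label{lem:int}
There is a finite constant $C$ such that
$V(r)=C+\int_0^\infty\tau g_r(\tau)\,d\tau$ for all $r\in\mathcal S$.
\end{lemma}

\begin{proof}
Integrating $2\tau$ over $\{(z,\tau): r_i<z<1,\ 0<\tau<w_i/z\}$ in both orders
gives
\[
\frac{w_i^2}{r_i}-w_i^2=\int_{r_i}^1\frac{w_i^2}{z^2}\,dz
=\int_0^\infty 2\tau\,(\pi_i(\tau)-r_i)^+\,d\tau\ ,
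\]
where the value $\infty$ is allowed. Sum over $i$. From $2x^+=|x|+x$ we have
$2\sum_i(\pi_i-r_i)^+=g_r+2s^+$, so the claim holds with
$C=\sum_iw_i^2+\int_0^\infty2\tau\,s(\tau)^+\,d\tau$. This is finite because
$s\le n$, and $s(\tau)\le0$ for $\tau>\sum_iw_i/k$.
\end{proof}

\subsection*{The $\Delta$-stable distribution}

Consider the continuous functions
\[
\Delta^+(\tau)=\sum_i(\pi_i(\tau)-p_i)^+,\qquad
\Delta^-(\tau)=\sum_i(p_i-\pi_i(\tau))^+\ .
\]
The first is nonincreasing and ends at $\Delta^+(\infty)=0$. The second is
nondecreasing and starts at $\Delta^-(-1)=0$. Moreover,
\[
g_p=\Delta^++\Delta^--|\Delta^+-\Delta^-|=2\min\{\Delta^+,\Delta^-\}\ .
\]
Let $D^*=\max g_p$. For $0\le D\le D^*$, let $u=u(D)$ be the last point with
$\Delta^+\ge D/2$, and let $\ell=\ell(D)$ be the first point with
$\Delta^-\ge D/2$. Then
\begin{equation}\label{eq:level}
\{\tau: g_p(\tau)\ge D\}=[\ell,u]\neq\emptyset
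\qquad\text{and, by continuity,}\qquad
\Delta^+(u)=\Delta^-(\ell)=D/2\ .
\end{equation}
We define $q(D)$ by clipping:
\[
q_i(D)=\text{the point of }[\pi_i(u),\pi_i(\ell)]\text{ nearest to }p_i\ .
\]
For $D>D^*$ we set $q(D)=q(D^*)$.

\begin{lemma}\label{lem:delta}
For every $D\ge0$, the vector $q(D)$ is a $\Delta$-stable distribution, and
\begin{equation}\label{eq:F}
F(D)=C+\int_0^\infty\tau\,(g_p(\tau)-D)^+\,d\tau\ .
\end{equation}
The function $-F$ is concave, and each $q_i(D)$ is monotone in $D$.
\end{lemma}

\begin{proof}
By the triangle inequality, every $r\in\mathcal S$ with $\|r-p\|\le D$ has
$g_r\ge(g_p-D)^+$. By Lemma~\ref{lem:int}, optimality and~\eqref{eq:F} follow
once we show that $q=q(D)$ is feasible and
\begin{equation}\label{eq:tight}
g_q=(g_p-D)^+\ .
\end{equation}
We may assume $D\le D^*$, as the right side is $0$ for all $D\ge D^*$. Clipping
raises entries by a total of $\Delta^+(u)=D/2$ and lowers others by a total of
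$\Delta^-(\ell)=D/2$. Hence $q\in\mathcal S$ and $\|q-p\|=D$.

If $\tau\in[\ell,u]$, then $\pi_i(\tau)$ belongs to the interval to which $p_i$
was clipped, so $q_i$ lies between $p_i$ and $\pi_i(\tau)$ for every $i$. The
triangle inequality is then tight, and $g_q(\tau)=g_p(\tau)-D$. If
$\tau\notin[\ell,u]$, then $\pi(\tau)\ge\pi(\ell)\ge q$ or
$\pi(\tau)\le\pi(u)\le q$, and $g_q(\tau)=0$. With~\eqref{eq:level}, this
proves~\eqref{eq:tight}.

Concavity holds because the integrand in~\eqref{eq:F} is convex in $D$. As $D$
grows, the intervals $[\ell,u]$ shrink, and so do the intervals
$[\pi_i(u),\pi_i(\ell)]$. The point nearest to $p_i$ in a shrinking interval
stays on one side of $p_i$ and can only move away from it.
\end{proof}

\begin{example}\label{ex:run}
We use the running instance of~\cite{CCDL}: $k=2$, all $p_i=1/3$, and
$w=(2,4,1,5,6,0)$. The gap $g_p(\tau)$ equals $2-6/\tau$ on $[6,9]$ and
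$30/\tau-2$ on $[9,12]$, so $D^*=4/3$. For $D=1$ we get $[\ell,u]=[6,10]$ and
\[
q(1)=\Big(\frac13,\frac25,\frac16,\frac12,\frac35,0\Big)\ .
\]
Its value is $V=168$, against $162$ for the best fit. As~\eqref{eq:F} predicts,
the difference is $\int_6^9(\tau-6)\,d\tau+\int_9^{10}(30-3\tau)\,d\tau=6$.
\end{example}

\subsection*{The $\alpha$-stable distribution}

The quantity $(g_p(\tau)-D)^+$ is the length of $\{x: D<x\le g_p(\tau)\}$.
Exchanging the order of integration in~\eqref{eq:F} therefore gives
\begin{equation}\label{eq:slope}
F(D)=C+\int_D^\infty\alpha(x)\,dx,\qquad
\alpha(x)=\int_{\{\tau>0\,:\,g_p(\tau)\ge x\}}\tau\,d\tau\ .
\end{equation}
The function $\alpha$ is nonnegative and nonincreasing. It vanishes beyond $D^*$,
and by~\eqref{eq:level} it equals $\frac12\big((u^+)^2-(\ell^+)^2\big)$ on
$(0,D^*]$. Put $D_a=\sup\{x>0:\alpha(x)>a\}$, with $\sup\emptyset=0$.

\begin{lemma}\label{lem:alpha}
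For every $a\ge0$, the distribution $q(D_a)$ is $\alpha$-stable. Its entries are
monotone in $a$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slope}, $F(D)+aD$ is nonincreasing up to $D_a$ and nondecreasing
from there on. So for any $r\in\mathcal S$, with $D=\|r-p\|$,
\[
V(r)+aD\ \ge\ F(D)+aD\ \ge\ F(D_a)+aD_a\ ,
\]
and $q(D_a)$ attains the last value. Monotonicity follows from
Lemma~\ref{lem:delta}, since $D_a$ is nonincreasing in $a$.
\end{proof}

\begin{example}
In Example~\ref{ex:run}, the budget $1$ corresponds to the price
$\frac12(10^2-6^2)=32$. A budget can also correspond to a range of prices. For
$p=(\frac12,\frac12,\frac12,\frac12)$ and $w=(4,1,0,0)$, the threshold $u$ drops
from $4$ to $2$ at $D=1$, and $(1,\frac12,\frac14,\frac14)$ is $\alpha$-stable
for all $a\in[2,8]$.\footnote{The arXiv version of~\cite{CCDL} describes the
thresholds as continuous and states the price without the factor $\frac12$.
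Neither point affects the truth of the theorem.}
\end{example}

\subsection*{Computing the tradeoff}

\begin{lemma}\label{lem:table}
In $O(n\log n)$ time we can compute $D^*$ and a table of size $O(n)$ that
evaluates $\ell(D)$, $u(D)$ and $D_a$, and performs the conversions in
Theorem~\ref{thm:main}, in $O(\log n)$ time each.
\end{lemma}

\begin{proof}
For $\tau>0$, the $i$th term of $\Delta^\pm$ has the form $\beta+\gamma/\tau$,
with coefficients that change only at $w_i$ and $w_i/p_i$. Sort those of these
points that are positive and finite, and scan them while updating the sums of the
coefficients. This lists the $O(n)$ pieces of $\Delta^+$ and $\Delta^-$. On the
one remaining piece, $[-1,0]$, the function $\Delta^+$ is constant and $\Delta^-$
is linear. The scan also finds a point where $\Delta^+=\Delta^-$, and their
common value there is $D^*/2$.

By~\eqref{eq:level}, inverting the nonconstant pieces gives $u(D)$ and $\ell(D)$.
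Merging the two lists cuts $(0,D^*]$ into $O(n)$ intervals, each closed on the
right. On each of them $u=A/(D-b)$ and $\ell^+=B/(c-D)$, with known constants
$A>0$, $B\ge0$, $b$ and $c$ (terms with $B=0$ are omitted).
By~\eqref{eq:slope},
\[
\alpha(D)=\frac{A^2}{2(D-b)^2}-\frac{B^2}{2(c-D)^2}\ ,\qquad
F(D)=K+\frac{A^2}{2(D-b)}+\frac{B^2}{2(c-D)}\ .
\]
Continuity of $F$ determines the constants $K$ from right to left, starting from
$F(D^*)=V(q(D^*))$. The table consists of these formulas and the values
$F(0)=V(p)$ and $F(D^*)$. Because $A>0$, the function $\alpha$ is strictly
decreasing on $(0,D^*]$. It is therefore positive on $(0,D^*)$, so $F$ is
strictly decreasing on $[0,D^*]$.

Each query is now a binary search followed by constant work. Given $D$, we
evaluate the formulas. Given $a$, the budget $D_a$ is either an endpoint or the
unique solution of $\alpha(D)=a$ in one interval, an equation of degree at most
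four. Its fitness is $-F(D_a)$. Given a fitness $-v$, we solve $F(D)=v$, of
degree at most two, and return $D$ and the price $a=\alpha(D)$, for which
$D_a=D$. If this gives $D=0$, we use $a=\alpha(0+)$. This limit is finite when
$V(p)$ is, since then $u(x)\le\max_{w_i>0}w_i/p_i$ for $0<x\le D^*$.
\end{proof}

Given $\ell$ and $u$, clipping takes $O(n)$ time.
Lemmas~\ref{lem:delta}, \ref{lem:alpha} and~\ref{lem:table} therefore prove
Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The distribution $q(D)$ minimizes the gap at each threshold separately, so its
optimality does not depend on the factor $\tau$ in Lemma~\ref{lem:int}.
Integrating $(t+1)\tau^t$ there in place of $2\tau$ shows that the same $q(D)$
minimizes $\sum_i w_i^{t+1}/r_i^{\,t}$ within budget $D$, for every $t>0$.

We have treated a single change of the weight vector. The incremental data
structure and the results on additive fitness in~\cite{CCDL} are separate
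theorems, which we have not revisited.

\begin{thebibliography}{9}

\bibitem{CCDL}
E.~Cohen, G.~Cormode, N.~Duffield, and C.~Lund.
On the tradeoff between stability and fit.
\emph{ACM Transactions on Algorithms}, 13(1), 2016. arXiv:1302.2137.

\bibitem{Gour}
G.~Gour.
Optimal universal bounds for quantum divergences.
arXiv:2603.09885, 2026.

\bibitem{HD}
E.~P. Hanson and N.~Datta.
Maximum and minimum entropy states yielding local continuity bounds.
\emph{Journal of Mathematical Physics}, 59, 2018.

\bibitem{HY}
S.-W. Ho and R.~W. Yeung.
The interplay between entropy and variational distance.
\emph{IEEE Transactions on Information Theory}, 56, 2010.

\bibitem{HOS}
M.~Horodecki, J.~Oppenheim, and C.~Sparaciari.
Approximate majorization.
arXiv:1706.05264, 2017.

\bibitem{Huber}
P.~J. Huber.
A robust version of the probability ratio test.
\emph{Annals of Mathematical Statistics}, 36, 1965.

\bibitem{OV}
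F.~\"Osterreicher and I.~Vajda.
Statistical information and discrimination.
\emph{IEEE Transactions on Information Theory}, 39, 1993.

\bibitem{SV}
I.~Sason and S.~Verd\'u.
$f$-divergence inequalities.
\emph{IEEE Transactions on Information Theory}, 62, 2016. arXiv:1508.00335.

\bibitem{Shioura}
A.~Shioura.
M-convex function minimization under L1-distance constraint.
arXiv:1809.03126, 2018.

\end{thebibliography}

\end{document}
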